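\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\N{{\mathbb N}}
\def\G{{\mathbb G}}
\def\U{{\mathcal U}}
\def\bk{{\mathbf k}}
\def\bK{{\mathbf K}}
\def\hh{{\hat h}}
\def\Lb{{\overline L}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Dynamical Mordell--Lang for Subvarieties]
{The Dynamical Mordell--Lang Problem for Subvarieties: Products of Curves and a Counterexample on $\P^3$}
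\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{YZ26}, Yang and Zhong studied a question of Xie: given an endomorphism $F$ and closed subvarieties $Z$ and $V$, do the integers $n$ with $F^n(Z)\cap V\neq\emptyset$ form a finite union of arithmetic progressions? They answered it for automorphisms coming from algebraic group actions, and for the polynomial equations $f^n(x)=g^n(x)=c(x)$.

We extend their first theorem, in characteristic zero, to the product of such an automorphism with any number of endomorphisms of curves, provided that the degrees of these have distinct subset products. The subvarieties $Z$ and $V$ are arbitrary. We extend their second theorem to systems in any number of variables, with no condition on the degrees.

We also show that the answer on projective varieties is negative in general. It fails for two lines and an endomorphism of $\P^3$, and for two curves and a zero-entropy automorphism of a smooth projective threefold.
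\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical Background}

Varieties in this paper are defined over $\C$, and a single integer counts as an arithmetic progression. According to the Dynamical Mordell--Lang Conjecture, the orbit of a point should visit a closed subvariety along finitely many arithmetic progressions. Xie \cite{Xie23} asked what happens when the point is replaced by a subvariety.

\begin{question}\label{qu: Xie}
Let $F$ be an endomorphism of a variety, and let $Z$ and $V$ be closed subvarieties. Is
\[
S(F;Z,V)=\{n\in\N : F^n(Z)\cap V\neq\emptyset\}
\]
a finite union of arithmetic progressions?
\end{question}

Xie assumes that $\dim Z+\dim V$ is less than the ambient dimension. Our positive results do not need this assumption, and our counterexamples satisfy it.

Some restriction is necessary. Lee and Nam obtained the set of composite numbers from a non-finite endomorphism of $\A^5$ (see \cite[Example 1.12]{YZ26}), and Bell \cite{Be26} showed that orbits of subvarieties can encode undecidable problems. Yang and Zhong gave a positive answer in two situations.
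\begin{enumerate}
\item The answer is positive for an automorphism $g$ of a projective variety $Y$ that \emph{comes from an algebraic group action}, that is, $g$ is an element of an algebraic group acting on $Y$ \cite[Theorem 1.13]{YZ26}.
\item For polynomials $f,g,c$ with $f,g$ non-constant, the equations $f^n(x)=g^n(x)=c(x)$ are solvable along a finite union of arithmetic progressions \cite[Theorem 1.14]{YZ26}. This is Question~\ref{qu: Xie} for the map $(f,g,\mathrm{id})$ and two particular curves. It comes from the dynamical GCD problem of \cite{HT17,NZ25}.
\end{enumerate}
G.-R. Zhang \cite{Zh26} extended (2) to two independent exponents and to certain rational functions, including non-exceptional ones of equal degree. When $Z$ is a point, Xie and Yang \cite{XY25} settled the case of split maps of products of curves with pairwise distinct degrees.

\subsection{Group Actions Combined with Maps of Curves}

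We say that integers $d_1,\dots,d_N$ have \emph{distinct subset products} if the $2^N$ numbers $\prod_{i\in I}d_i$, for $I\subseteq\{1,\dots,N\}$, are distinct. This holds for multiplicatively independent integers, and also for tuples such as $(2,3,4)$. The tuples for which it fails lie on finitely many hypersurfaces. Our main result is the following.

\begin{thm}\label{thm: main}
Let $g$ be an automorphism of a projective variety $Y$ that comes from an algebraic group action. For $1\le i\le N$, let $f_i$ be an endomorphism of degree $d_i\ge2$ of a smooth projective curve $C_i$. Suppose that $d_1,\dots,d_N$ have distinct subset products, and put $F=(g,f_1,\dots,f_N)$. Then, for all closed subvarieties $Z$ and $V$ of $Y\times C_1\times\dots\times C_N$, the set $S(F;Z,V)$ is a finite union of arithmetic progressions.
\end{thm}

The case $N=0$ is result (1) above. Automorphisms of curves can be absorbed into $g$. For instance, if $f_1,f_2$ are non-constant rational functions of different degrees, the theorem answers Question~\ref{qu: Xie} for $(f_1,f_2,\mathrm{id})$ and every pair of subvarieties of $(\P^1)^3$.

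\subsection{Connection to the Dynamical GCD Problem}

For systems of GCD type, no hypothesis on the degrees is needed.

\begin{thm}\label{thm: gcd}
Let $C$ be $\A^1$ or $\P^1$, and let $f_1,\dots,f_N$ be non-constant endomorphisms of $C$, none of which is a rigid Latt\`es map. Let $B$ be a variety of any dimension, and let $a_i,c_i:B\to C$ be morphisms. Suppose that the $a_i$ with $\deg f_i\ge2$ together define a finite morphism from $B$ to a power of $C$. Then the set of $n\in\N$ for which
\[
f_i^n(a_i(x))=c_i(x)\qquad(1\le i\le N)
\]
has a solution $x\in B$ is a finite union of arithmetic progressions.
\end{thm}

Apart from the case of two linear maps, result (2) above is the case $B=C=\A^1$, $N=2$, $a_1=a_2=\mathrm{id}$ and $c_1=c_2$.

\subsection{General Projective Varieties}

One might hope that Question~\ref{qu: Xie} has a positive answer on all projective varieties, or at least for polarized endomorphisms and for automorphisms. This is false. Write $v_3$ for the $3$-adic valuation.

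\begin{thm}\label{thm: counter}
\begin{enumerate}
\item There are a smooth projective threefold, an automorphism $F$ of it with zero entropy, and elliptic curves $Z,V$ on it such that
\[S(F;Z,V)=\{n\ge1: v_3(n)\text{ is odd}\}.\]
\item There are an endomorphism $F$ of $\P^3$, given by forms of degree $10$, and lines $Z,V\subset\P^3$ such that
\[S(F;Z,V)=\{n\ge1: v_3(n)\text{ is even}\}.\]
\item For the map $F$ in \textup{(2)} there are $g,c\in\Aut(\P^3)$ such that, for odd $n$, the equations $F^n(x)=g^n(x)=c(x)$ have a solution if and only if $v_3(n)$ is even.
\end{enumerate}
In each case the resulting set is not a finite union of arithmetic progressions.
\end{thm}

Thus \cite[Theorem 1.13]{YZ26} does not extend to all zero-entropy automorphisms, and \cite[Theorem 1.14]{YZ26} does not extend to $\P^3$. Both constructions use a non-trivial line bundle over an abelian surface. On abelian varieties themselves we have the following.

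\begin{thm}\label{thm: abelian}
Let $A$ be an abelian variety, and assume the Zilber--Pink conjecture for $A^3$. Then $S(F;Z,V)$ is a finite union of arithmetic progressions for every morphism $F:A\to A$ and all closed subvarieties $Z,V$ of $A$.
\end{thm}

The Zilber--Pink conjecture for abelian varieties over $\overline\Q$ is the main result of the recent preprint \cite{OAI26}, and the complex case reduces to that one by \cite{BD22}. Granting that preprint, Theorem~\ref{thm: abelian} is unconditional. Our other results do not depend on it.

\begin{rmk}
We have not been able to remove the hypothesis on the degrees from Theorem~\ref{thm: main}. Doing so would in particular prove the Dynamical Mordell--Lang Conjecture for all split maps of $(\P^1)^N$. We also do not know whether rigid Latt\`es maps can be allowed in Theorem~\ref{thm: gcd}. They are allowed in Theorem~\ref{thm: main}.
\end{rmk}

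\subsection{Outline of the paper}

We choose one intersection point for each return time, and regard the resulting sequence as a single point over an ultrapower. Heights show that enough of its coordinates are algebraically independent to force an intersection along a whole progression. The idea of separating coordinates by the growth of their heights is taken from \cite{XY25}. Here the starting point moves with $n$, so heights can also tend to zero, and we must compare rates of decay as well.

Section~\ref{sec: small} describes the algebraic relations among points of small height, starting from the work of Ghioca, Nguyen and Ye. Section~\ref{sec: slow} treats solutions of slowly growing height and proves Theorem~\ref{thm: gcd}. Section~\ref{sec: main} proves Theorems~\ref{thm: main} and~\ref{thm: abelian}. Section~\ref{sec: counter}, which is independent of the others, proves Theorem~\ref{thm: counter}.

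\section{Small Points on Products of Curves}\label{sec: small}

Let $K\subset\C$ be a finitely generated field over which the given data are defined, and let $k\subset\C$ be its algebraic closure. Note that $k$ is countable.

\subsection{Preliminaries on ultrafilters and heights}

Let $\U$ be a non-principal ultrafilter on $\N$. A property holds for \emph{almost all} $n$ if it holds on a set in $\U$. It holds for $n$ \emph{near} $\U$ if it holds on an infinite arithmetic progression that belongs to $\U$. Both notions are stable under finite conjunctions. An eventually periodic property that holds for almost all $n$ holds for $n$ near $\U$.

\begin{lem}\label{lem: ultra}
Let $S\subseteq\N$. Suppose that, for every non-principal ultrafilter $\U$ with $S\in\U$, all $n$ near $\U$ belong to $S$. Then $S$ is a finite union of arithmetic progressions.
\end{lem}
\begin{proof}
Otherwise, removing from $S$ finitely many progressions contained in $S$ always leaves a non-empty set. All these remainders lie in one ultrafilter. It is non-principal, it contains $S$, and it contains no progression lying in $S$.
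\end{proof}

Put $\bk=k^\N/\U$ and $\bK=K^\N/\U$. A $\bk$-point $x$ of a $k$-variety is a sequence $(x_n)$ of $k$-points, up to equality for almost all $n$. We call $x$ \emph{constant} if it is a $k$-point. The \emph{locus} $\loc(x)$ is the smallest closed $k$-subvariety containing almost all $x_n$. It is irreducible, with function field $k(x)\subset\bk$. We shall use countable saturation: if countably many ultraproducts of sets have the finite intersection property, then they have a common point.

We use the heights of Moriwaki \cite{Mo00}. In the language of \cite{CM20}, they come from a proper adelic curve structure on $K$, which extends canonically to $k$. We denote the $\sigma$-finite measure space of places of $k$ by $(\Omega,\nu)$. The Weil height $h\ge0$ is $\Gal(k/K)$-invariant, and only finitely many points have bounded height and bounded degree over $K$ \cite[Theorem 3.5.3]{CM20}. We fix a projective embedding of each quasi-projective variety that occurs. If $x_0$ is algebraic over $k(x_1,\dots,x_r)$, the usual bound for the roots of a polynomial gives
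\begin{equation}\label{eq: Weil}
h(x_{0,n})\ll 1+h(x_{1,n})+\dots+h(x_{r,n})\qquad\text{for almost all }n.
\end{equation}

\begin{lem}\label{lem: group}
Let $G$ be an algebraic group over $K$, let $g\in G(K)$, and put $t=(g^n)_n\in G(\bK)$. Then $h(g^n)\le n^{O(1)}$, and $g^n\in\loc(t)$ for $n$ near $\U$.
\end{lem}
\begin{proof}
Multiplication is a morphism, so $h(xy)\ll1+h(x)+h(y)$ on $G(k)$. The first claim follows, since $g^n$ is obtained by $O(\log n)$ squarings and multiplications by $g$. The set $\{n:g^n\in\loc(t)\}$ belongs to $\U$. It is eventually periodic by the Dynamical Mordell--Lang theorem for automorphisms \cite{BGT10}.
\end{proof}

Let $f$ be an endomorphism of degree $d\ge2$ of a smooth projective curve $C$ over $k$. Then $C=\P^1$, or $C$ is an elliptic curve, whose origin we take to be a fixed point of $f$. The canonical height $\hh_f\ge0$ satisfies $\hh_f\circ f=d\hh_f$ and $1+\hh_f\asymp1+h$. It vanishes exactly at the preperiodic points.

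Call $f$ \emph{exceptional} if there are a group $E$, equal to $\G_m$ or an elliptic curve, an endomorphism $\alpha$ of $E$, and a finite morphism $\pi:\overline E\to C$ from the smooth completion of $E$, such that $\pi\circ\alpha=f\circ\pi$. We write $E$ additively. Tate's limit gives $\hh_f\circ\pi\asymp\hh_\alpha$, so a point of $E$ is torsion if and only if its image is preperiodic.

For the following facts, see \cite{Mi06}. The exceptional maps of $\P^1$ are the Latt\`es maps and the conjugates of $x^{\pm d}$ and of $\pm T_d$, where $T_d$ is the Chebyshev polynomial. Unless $f$ is a rigid Latt\`es map, we can take $\alpha\in\Z$. If $f$ is a polynomial, we take $\pi$ to be a Laurent polynomial. A map with an exceptional iterate is exceptional. Finally, being exceptional means being a self-covering of an orbifold with one of six signatures. In each degree this is a constructible condition defined over $\Q$.

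A \emph{marked point} is a point $x\in C(\bk)$ together with a map $f$ as above. We write $\hh(x_n)=\hh_f(x_n)$. The point is \emph{small} if $\lim_\U\hh(x_n)=0$, and \emph{preperiodic} if almost all $x_n$ are. Points of a group $E$ that have no given marking are marked by the doubling map. Points $x_1,\dots,x_r$ on curves are \emph{independent} over a subfield of $\bk$ if they generate an extension of transcendence degree $r$.

\subsection{Hypersurfaces of height zero}

We shall use the following theorem. The case $r=2$ goes back to \cite{GNY19}. For $r\ge3$, see also \cite{MSW22}.

\begin{thm}[{\cite[Theorems 1.1 and 2.2]{GNY18}}]\label{thm: GNY}
Let $f_1,\dots,f_r\in\C(x)$ have degree at least $2$. Let $H\subset(\P^1)^r$ be an irreducible hypersurface that dominates every product of $r-1$ factors and has a Zariski dense set of preperiodic points. Suppose that all the data are defined over $\overline\Q$, or that all $f_i$ have the same degree.
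\begin{enumerate}
\item If $r\ge3$, then every $f_i$ is exceptional.
\item If $r=2$ and neither map is exceptional, then $H$ is preperiodic under a pair of iterates $(f_1^{l_1},f_2^{l_2})$ of equal degree, with $l_1,l_2\ge1$.
\end{enumerate}
\end{thm}

We need a version for small points over $k$ and arbitrary degrees. For this we use the arithmetic intersection theory of Chen and Moriwaki \cite{CM21,CM24}. A rational map $f$ of degree $d\ge2$ gives a canonical semipositive adelic metric $\Lb_f$ on $\mathcal O(1)$, with $f^*\Lb_f\cong d\Lb_f$ and $\Lb_f^2=0$. It is nef, so intersection numbers of pull-backs of such bundles are non-negative. For semipositive adelic line bundles on a projective variety $H$ of dimension $q$, we use three facts from the same sources.
\begin{enumerate}
\item[(I)] If $s$ is a non-zero section of $L_0$, then
\[
(\Lb_0\cdots\Lb_q\cdot H)=(\Lb_1\cdots\Lb_q\cdot\operatorname{div}s)-\int_\Omega\int_{H^{\rm an}_\omega}\log\|s\|_\omega\,c_1(\Lb_1)\cdots c_1(\Lb_q)\,d\nu.
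\]
\item[(II)] Let $L$ be ample, and let $(p_j)$ be a generic sequence in $H(k)$, meaning that each proper closed subset contains only finitely many terms. Then
\[
\liminf h_{\Lb}(p_j)\ge\frac{(\Lb^{q+1}\cdot H)}{(q+1)(L^q\cdot H)}.
\]
\item[(III)] If moreover $h_{\Lb}(p_j)$ converges to this lower bound, then
\[
\int_\Omega u_\omega(p_j)\,d\nu\longrightarrow\frac1{(L^q\cdot H)}\int_\Omega\int_{H^{\rm an}_\omega}u_\omega\,c_1(\Lb)^q\,d\nu
\]
for every measurable family $(u_\omega)$ of continuous functions whose supremum norm is integrable.
\end{enumerate}

Fix $f_1,\dots,f_r\in k(x)$ of degrees $d_i\ge2$, and let $\Lb_i$ be the pull-back of $\Lb_{f_i}$ to $(\P^1)^r$. For an effective divisor $H$, put $\hh(H)=(\Lb_1\cdots\Lb_r\cdot H)\ge0$. Over $\overline\Q$, statements like part (2) below are key steps in \cite{GNY18,MSW22}.

\begin{lem}\label{lem: slice}
Let $H\subset(\P^1)^r$ be an irreducible hypersurface over $k$.
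\begin{enumerate}
\item We have $\hh(H)=0$ if and only if $H$ contains a generic sequence along which the canonical heights of all coordinates tend to $0$.
\item Suppose that $\hh(H)=0$. Let $(a_1,\dots,a_r)\in H(k)$, where $a_1,\dots,a_{r-1}$ are preperiodic and $H$ does not contain $\{(a_1,\dots,a_{r-1})\}\times\P^1$. Then $a_r$ is preperiodic.
\end{enumerate}
\end{lem}
\begin{proof}
Both parts are clear for $r=1$. Let $r\ge2$, and let $e_i$ be the degree of $H$ in the $i$-th variable.

(1) Suppose that such a sequence exists. For positive integers $m_i$, put $\overline M=\sum m_i\Lb_i$. By (II) and nefness, $(\overline M^r\cdot H)=0$. In particular $\hh(H)=0$.

Conversely, let $\hh(H)=0$, and assume that $e_1>0$ after renumbering. Fix a proper closed subset $H'\subset H$ and an integer $l$. Choose roots of unity $b_2,\dots,b_r$ in turn, so that the divisors $f_i^l(x_i)=b_i$ successively cut both $H$ and $H'$ properly. They cut out on $H$ an effective zero-cycle $\xi$ of degree $e_1(d_2\cdots d_r)^l$, disjoint from $H'$. The $i$-th divisor is defined by a section $s$ of $d_i^l\Lb_i$ for which $\int_\Omega\log\sup\|s\|_\omega\,d\nu$ is bounded independently of $l$ and $b_i$. Applying (I) to these sections gives
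\[
0=\hh(H)\ge(d_2\cdots d_r)^{-l}(\Lb_1\cdot\xi)-O(2^{-l}).
\]
So the first coordinate of some point of $\xi$ has canonical height $O(2^{-l})$. The same bound holds for its other coordinates by construction. There are only countably many choices of $H'$, so we obtain the required sequence.

(2) The hypothesis shows that the first coordinate is not constant on $H$. Let $H_1\subset(\P^1)^{r-1}$ be the divisor cut out by $x_1=a_1$. Apply (III) to the sequence from (1) and to its first coordinates. For every family $u$ on $\P^1$ as in (III), we get
\[
\iint u(x_1)\,c_1(\overline M|_H)^{r-1}\,d\nu=(M^{r-1}\cdot H)\iint u\,c_1(\Lb_{f_1})\,d\nu.
\]
Both sides are polynomials in the $m_i$. The coefficients of $m_2\cdots m_r$ give
\[
\iint u(x_1)\,c_1(\Lb_2|_H)\cdots c_1(\Lb_r|_H)\,d\nu=e_1\iint u\,c_1(\Lb_{f_1})\,d\nu.
\]
Let $s$ be a linear form vanishing at $a_1$, and let $\rho$ be a positive integrable function on $\Omega$. Take $u_\omega=\max\{\log\|s\|_\omega,-j\rho(\omega)\}$ and let $j\to\infty$. By monotone convergence and (I),
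\[
\hh(H_1)-\hh(H)=e_1\bigl(\hh_{f_1}(a_1)-\Lb_{f_1}^2\bigr)=0.
\]
Hence every component of $H_1$ has height zero. We conclude by induction on $r$, using a component through $(a_2,\dots,a_r)$.
\end{proof}

\subsection{Algebraic relations among small points}

\begin{prop}\label{prop: circuits}
Let $x_1,\dots,x_r$ be small points, marked by $f_1,\dots,f_r$. Suppose that they are dependent over $k$ and that every proper subfamily is independent. Then one of the following holds.
\begin{enumerate}
\item We have $r=1$, and $x_1$ is constant and preperiodic.
\item We have $r=2$, neither map is exceptional, and $\loc(x_1,x_2)$ is preperiodic under a pair of iterates of equal degree.
\item We have $r\ge2$, all $f_i$ are exceptional, and any lifts $\tilde x_i\in E_i(\bk)$ satisfy a relation $\sum\chi_i(\tilde x_i)=0$ with non-zero homomorphisms $\chi_i:E_i\to E_r$.
\end{enumerate}
In every case,
\begin{equation}\label{eq: homogeneous}
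\hh(x_{r,n})\ll\hh(x_{1,n})+\dots+\hh(x_{r-1,n})\qquad\text{for almost all }n.
\end{equation}
\end{prop}
\begin{proof}
The case $r=1$ is clear, so let $r\ge2$. After dividing the elliptic curves among the $C_i$ by $\pm1$, we may assume that every $x_i$ lies on $\P^1$. Then $H=\loc(x_1,\dots,x_r)$ is a hypersurface that dominates every product of $r-1$ factors. Since $k$ is countable, we can extract a generic sequence whose heights tend to $0$. By Lemma~\ref{lem: slice}, $\hh(H)=0$ and the preperiodic points are dense in $H$.

Spread out the data over a finitely generated $\overline\Q$-subalgebra of $k$, and specialize at a general $\overline\Q$-point. The specialized maps $\bar f_i$ have the same degrees, $\bar f_i$ is non-exceptional whenever $f_i$ is, and $\bar H$ is irreducible of the same multidegree as $H$. Extend the specialization to a place of $k$ with residue field $\overline\Q$. Every periodic point of $\bar f_i$ lifts to a periodic point of $f_i$. By Lemma~\ref{lem: slice}(2), every finite fibre of $\bar H$ over a tuple of $r-1$ periodic points therefore contains a preperiodic point. So Theorem~\ref{thm: GNY} applies to $\bar H$.

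If $r\ge3$, it follows that all $f_i$ are exceptional. Suppose that $r=2$ and neither map is exceptional. Then it follows that some iterates of $f_1$ and $f_2$ have equal degree. Applying Theorem~\ref{thm: GNY} to these iterates and to $H$ itself gives (2).

Suppose that $r=2$ and one map, say $f_2$, is exceptional. By saturation, there is a sequence $u\in E_2(\bk)$ of torsion points that is transcendental over $k(x_1,x_2)$. Then $x_1$, $u$ and $\tilde x_2+u$ form a minimal dependent triple of small points. By the case $r=3$, the map $f_1$ is exceptional too.

Now let all $f_i$ be exceptional. By Lemma~\ref{lem: slice}(2), the hypersurface $\loc(\tilde x_1,\dots,\tilde x_r)$ of $\prod E_i$ has dense torsion points. By the Manin--Mumford theorem for semiabelian varieties \cite{Hi88}, it is a \emph{torsion coset}, that is, a translate of a connected algebraic subgroup by a torsion point. Each $E_i$ maps isogenously onto the quotient by this subgroup. This gives (3).

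Inequality \eqref{eq: homogeneous} is immediate in cases (1) and (3). In case (2), the inequality $h(y_2)\ll1+h(y_1)$ holds uniformly on the finitely many curves in the orbit of $H$. Apply it to the iterates of $(x_{1,n},x_{2,n})$, divide by the common degree, and pass to the limit.
\end{proof}

Unlike \eqref{eq: Weil}, inequality \eqref{eq: homogeneous} has no additive constant, so it compares rates of decay. The next lemma separates small points from the group action.

\begin{lem}\label{lem: rational}
Small points that are independent over $k$ are independent over $k\bK$. In particular, they are independent over $k(t)$, where $t$ is as in Lemma~\ref{lem: group}.
\end{lem}
\begin{proof}
We may assume that the points form a tuple $x=(x_1,\dots,x_r)\in\bk^r$. After a finite extension of $K$, the markings are defined over $K$. Let $O\subset\bk^r$ be the ultraproduct of the $\Gal(k/K)$-orbits of the terms of $x$. Each element of $O$ is a tuple of small points, and is the image of $x$ under an automorphism of $\bk$ that fixes $\bK$ pointwise.

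Suppose that $s=\trdeg_\bK\bK(x)$ is less than $r$. We may assume that $x_1,\dots,x_s$ are independent over $\bK$. Choose a finitely generated extension $K_1$ of $K$ inside $\bK$ with $\trdeg_{K_1}K_1(x)=s$. The same equality then holds for every element of $O$.

No non-zero polynomial in $\bk[X_1,\dots,X_s]$ vanishes on $O$. Indeed, a Galois orbit that lies on a hypersurface of degree at most $\delta$ also lies on one defined over $K$. So such a polynomial would give a relation among $x_1,\dots,x_s$ over $\bK$. By saturation, we can therefore choose $x^{(1)},x^{(2)},\ldots\in O$ such that each $x^{(m)}$ has transcendence degree $s$ over $K_1(x^{(1)},\dots,x^{(m-1)})$. This field and $K_1(x^{(m)})$ are then algebraically independent over $K_1$.

The first $m$ tuples have transcendence degree at most $\trdeg_KK_1+ms$ over $K$. For large $m$ this is less than $mr$. Take the least $m$ for which their $mr$ coordinates are dependent over $k$, and apply Proposition~\ref{prop: circuits} to a minimal dependent subfamily. This subfamily involves $x^{(m)}$. The coordinates of $x^{(m)}$ are independent over $k$, so case (1) does not occur. In case (2), let $u$ be the member that belongs to $x^{(m)}$. In case (3), let $u$ be the sum of those terms of the relation that come from $x^{(m)}$.

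In both cases $u$ is non-constant and has bounded height. It is algebraic over $K(x^{(m)})$ and over $K(x^{(1)},\dots,x^{(m-1)})$, and hence over $K_1\subset\bK$. So almost all $u_n$ have bounded degree over $K$. The Northcott property makes $u$ constant, a contradiction.
\end{proof}

\section{Common Solutions of Slowly Growing Height}\label{sec: slow}

\subsection{Preliminaries on linear recurrences}

The following lemma takes the place of the divisibility result \cite[Proposition 1.15]{YZ26}, and like that result it is proved by $p$-adic interpolation. We need a standard consequence of Evertse's theorem on sums of $S$-units \cite[Theorem 2]{Ev84}. Let $P_i\in\overline\Q[x]$ be non-zero, and let $\beta_i\in\overline\Q^*$ be such that no $\beta_i/\beta_j$ with $i\ne j$ is a root of unity. Then, for every $p$-adic absolute value on $\overline\Q$,
\begin{equation}\label{eq: Evertse}
\lim_{m\to\infty}\Bigl|\sum_iP_i(m)\beta_i^m\Bigr|_p^{1/m}=\max_i|\beta_i|_p.
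\end{equation}

\begin{lem}\label{lem: cosets}
Let $\varphi_n:A\to A'$ be homomorphisms of semiabelian varieties that satisfy a monic linear recurrence over $\Z$. Let $T\subseteq A$ be a torsion coset. Then $\{n:0\in\varphi_n(T)\}$ is a finite union of arithmetic progressions.
\end{lem}
\begin{proof}
Write $T=\tau+T_0$, where $T_0$ is a connected subgroup and $\tau$ has order $e$. Identify the torsion subgroup of $A'$ with $\Q^b/\Z^b$, where $\Z^b=H_1(A',\Z)$. Put $\Lambda_n=\Z^b\cap\varphi_nH_1(T_0,\Q)$. Then $0\in\varphi_n(T)$ if and only if $\varphi_n(\tau)\in e^{-1}\Lambda_n+\Z^b$. The sequence $\varphi_n(\tau)$ is eventually periodic. By Lemma~\ref{lem: ultra}, it suffices to show, for every $\U$, that $\Lambda_n$ modulo $e$ is constant near $\U$.

The minors of the matrix of $\varphi_n$ on $H_1(T_0,\Z)$ are linear recurrence sequences. By the Skolem--Mahler--Lech theorem, one fixed set of columns is a basis of $\Lambda_n\otimes\Q$ for $n$ near $\U$. So the Pl\"ucker coordinates of this subspace are linear recurrence sequences. Since $\Lambda_n$ is saturated, its reduction modulo a power of a prime $p$ is a $p$-adically locally constant function of its Pl\"ucker point.

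Fix $p\mid e$. Write $n=lm+r$, where $l$ is sufficiently divisible and $r$ is the residue selected by $\U$. For large $m$, each Pl\"ucker coordinate is either zero or a sum as in \eqref{eq: Evertse}. Moreover $\beta_i=p^{\rho_i}\varepsilon_i$, where $\rho_i\in\Z$ and $\varepsilon_i$ is so close to $1$ that $\varepsilon_i^m$ is analytic in $m\in\Z_p$. Collect the terms with the least exponent $\rho$, and apply \eqref{eq: Evertse} to their sum. The coordinate takes the form
\[
p^{\rho m}\,\Psi(m)\,(1+o(1))\qquad(m\to\infty),
\]
where $\Psi$ is analytic on $\Z_p$ and $|\Psi(m)|_p^{1/m}\to1$.

The quotient of two non-zero coordinates therefore tends to $0$, tends to $\infty$, or is asymptotic to a meromorphic function on $\Z_p$. Let $m_\infty\in\Z_p$ be the limit of $m$ along $\U$. When $m\to\infty$ and $m\to m_\infty$ simultaneously, every such quotient converges in $\P^1(\Q_p)$. Hence so does the Pl\"ucker point in its projective space. This proves the required constancy near $\U$.
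\end{proof}

\subsection{Spreading a solution to a progression}\label{subsec: spread}

Let $f_i$ be an endomorphism of degree $d_i\ge2$ of a smooth projective curve $C_i$. Put $X=C_1\times\dots\times C_N$ and $f=(f_1,\dots,f_N)$. Let $g$ be an element of an algebraic group $G$. For a closed subset $W\subseteq G\times X\times X$, put
\[
S(W)=\{n\in\N:(g^n,x,f^n(x))\in W\text{ for some }x\in X\}.
\]
A \emph{solution along} $\U$ is a $\bk$-point $(t,z,v)$ of $G\times X\times X$ with $t_n=g^n$ and $v_n=f^n(z_n)$. We write $z_i,v_i\in C_i(\bk)$ for its coordinates, marked by $f_i$, and $z_{i,n},v_{i,n}$ for their terms. If $S(W)\in\U$, then there is a solution along $\U$ whose locus lies in $W$.

\begin{prop}\label{prop: spread}
Let $(t,z,v)$ be a solution along $\U$ with locus $W$, and suppose that $\lim_\U n^{-1}\log(1+h(v_n))=0$. Assume one of the following:
\begin{enumerate}
\item[(a)] every $z_i$ is preperiodic;
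\item[(b)] for every exceptional $f_i$, we can take $\alpha_i\in\Z$.
\end{enumerate}
Then, for $n$ near $\U$, there is $x\in X(\C)$ with $(g^n,x,f^n(x))\in W$.

Suppose in addition that the $f_i$ are polynomials, that $G$ is affine, that $z\in\A^N(\bk)$, and that $W\cap(G\times\A^N\times\A^N)$ is finite over the first two factors. Then we can take $x\in\C^N$.
\end{prop}
\begin{proof}
Since $\hh(z_{i,n})=d_i^{-n}\hh(v_{i,n})$, every $z_i$ is small. If $z_i$ is constant, then it is preperiodic, $v_i$ is constant, and $f_i^n(z_i)=v_i$ for $n$ near $\U$. We discard these indices.

\smallskip
{\bf Step 1: the non-exceptional indices.} Choose iterates $F_i=f_i^{l_i}$ such that any two of their degrees are equal or multiplicatively independent. Let $l$ be a common multiple of the $l_i$. Write $n=lm+r$ with $0\le r<l$, so that $r$ is constant near $\U$. Define $\bk$-points
\[
y_{i,s}=\bigl(F_i^{sm}(f_i^r(z_{i,n}))\bigr)_n\qquad(0\le s\le l/l_i).
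\]
The first is $f_i^r(z_i)$ and the last is $v_i$. For $j=(i,s)$ with $s<l/l_i$, put $F_j=F_i$, $y_j=y_{i,s}$ and $y_j^+=y_{i,s+1}$. Each $y_j$ is small. The equation $v_i=f_i^n(z_i)$ has now been split into the equations $y_j^+=F_j^m(y_j)$. If $y_j$ is constant, then so is $y_j^+$, and this equation holds for all $n$ near $\U$.

Partition the remaining $j$ into classes according to the pairwise dependence of the $y_j$ over $k$. For a class $c$, put $y_c=(y_j)_{j\in c}$, and define $y_c^+$ and $F_c$ in the same way. Let $D_c$ be the curve $\loc(y_c)$. By Proposition~\ref{prop: circuits}, the $F_j$ with $j\in c$ have equal degrees, and the projection of $D_c$ to any two coordinates is preperiodic. Only finitely many curves with non-constant coordinates have prescribed projections to all pairs of coordinates. So $D_c$ is preperiodic under $F_c$. Hence $D_c^+=F_c^m(D_c)$ is one fixed periodic curve for $n$ near $\U$, and it contains $y_c^+$.

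An iterate of $F_c$ induces a self-map of degree at least $2$ on the normalization of $D_c^+$. Since the $F_j$ are not exceptional, this normalization is $\P^1$. Choose a lift $\eta_c\in\P^1(\bk)$ of $y_c^+$, and a coordinate in which $\eta_c\ne\infty$. Lift $y_c$ to a point $\tilde y_c$ of the normalization $\widetilde D_c$. The map $F_c^m$ lifts to a non-constant morphism $\psi_{c,m}:\widetilde D_c\to\P^1$.

In the polynomial case we choose the coordinate more carefully. The poles of the coordinates of $\P^1\to D_c^+$ form a finite totally invariant set of the induced self-map. If there were two poles, that self-map would be conjugate to a power map, and the $F_j$ would be exceptional. So there is just one pole, which we place at $\infty$. Then $D_c^+$ is parametrized by non-constant polynomials, and $\eta_c\ne\infty$.

\smallskip
{\bf Step 2: the exceptional indices.} Lift $z_i$ to $\tilde z_i\in E_i(\bk)$, and put $\tilde v_i=(\alpha_i^n\tilde z_{i,n})_n$. Let $w=(\tilde z_i,\tilde v_i)_i$, a point of $\prod E_i^2$. Let $T=\tau+T_0$ be the smallest torsion coset containing $w$. Define
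\[
\varphi_n:\prod E_i^2\to\prod E_i,\qquad(x_i,x_i')_i\mapsto(x_i'-\alpha_i^nx_i)_i.
\]
Since $\varphi_n(w_n)=0$, Lemma~\ref{lem: cosets} shows that $0\in\varphi_n(T)$ for $n$ near $\U$.

Let $E$ run over representatives of the isogeny classes of the $E_i$. Put $M_E=\Hom(T_0,E)\otimes\Q$, a vector space over the field $\End(E)\otimes\Q$. This field embeds in $k$ through its action on invariant differentials. Let $M_{E,n}\subseteq M_E$ be the subspace of elements that factor through $\varphi_n$. Then $\sum_E\dim M_{E,n}=\dim\varphi_n(T)$. We construct subspaces $M_{E,\infty}$ such that $\chi(w-\tau)$ is small for every homomorphism $\chi\in M_{E,\infty}$.

In case (a), take $M_{E,\infty}=M_E$.

In case (b), $M_{E,n}$ is spanned by vectors $\chi_i'-\alpha_i^n\chi_i$, with $\chi_i,\chi_i'$ fixed. Restrict $n$ to the parity selected by $\U$. Every exterior product of these vectors is then a finite sum $\sum_bb^n\omega_b$ over positive integers $b$, with the $\omega_b$ defined over $\End(E)\otimes\Q$. Take a product of maximal length that is not identically zero. Its dominant coefficient is a limit of decomposable vectors, so it defines a subspace $M_{E,\infty}\subseteq M_E$. The subspaces $M_{E,n}$ converge to $M_{E,\infty}$ exponentially fast. Thus each $\chi\in M_{E,\infty}$ lies within $O(e^{-\kappa n})$ of some $\chi^{(n)}\in M_{E,n}$, where $\kappa>0$.

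Give $E(k)\otimes\Q$ the norm defined by the Weil height if $E=\G_m$, and by the square root of the N\'eron--Tate height otherwise. In this space $\chi^{(n)}(w_n-\tau)=0$. So, along $\U$,
\[
\|\chi(w_n-\tau)\|=\|(\chi-\chi^{(n)})(w_n-\tau)\|\le e^{-\kappa n+o(n)},
\]
as required.

\smallskip
{\bf Step 3: a dominant map.} Let $W'$ be the locus of the tuple formed by $t,z,v,w$ and all $y_{i,s},\tilde y_c,\eta_c$. We take it inside the product of $G$ with the relevant projective curves, so $W'$ is proper over $G$. From now on these symbols also denote the coordinate maps on $W'$.

Choose a basis of each $M_{E,\infty}$ consisting of homomorphisms $\chi$, and choose one $y_j$ from each class. The points $\chi(w-\tau)$ and the chosen $y_j$ are small. The former satisfy no linear relation, because $T$ is minimal. The latter are non-constant and pairwise independent. By Proposition~\ref{prop: circuits}, all of them together are independent over $k$. By Lemma~\ref{lem: rational}, they are independent over $k(t)$. Hence their differentials are linearly independent in $\Omega^1_{k(W')/k(t)}$. Here the differential of a point of $E$ means the pull-back of an invariant differential.

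This independence persists when $M_{E,\infty}$ is replaced by $M_{E,n}$, for $n$ near $\U$. In case (a) we are passing to subspaces. In case (b) the exterior product of the differentials is multilinear in the $\chi$, so it remains non-zero under a small perturbation.

Now fix an integer $n$ near $\U$. Consider the rational map
\[
\Phi=\Bigl(t,\ \varphi_n(w),\ \bigl(\lambda\psi_{c,m}(\tilde y_c)-\eta_c\bigr)_c,\ \lambda\Bigr)
\]
from $W'\times\A^1$ to $\loc(t)\times\varphi_n(T)\times\prod_c\A^1\times\A^1$, where $\lambda$ is the coordinate on $\A^1$. Form the exterior product of the differentials coming from bases of the $M_{E,n}$ and of the forms $\lambda\,d\psi_{c,m}(\tilde y_c)-d\eta_c$. It is a polynomial in $\lambda$. Its top coefficient is non-zero by the independence just proved, since each $\psi_{c,m}$ is non-constant. So $\Phi$ is dominant.

\smallskip
{\bf Step 4: passage to the limit.} By Lemma~\ref{lem: group} and Step 2, the point $(g^n,0,0,1)$ lies in the target of $\Phi$. The image of a dense Zariski open set is dense in the complex topology. So we can find complex points $(p_q,\lambda_q)$, in any given dense Zariski open subset of $W'\times\A^1$, with
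\[
\Phi(p_q,\lambda_q)\longrightarrow(g^n,0,0,1).
\]
By properness, we may assume that $p_q\to p\in W'(\C)$.

At $p_q$, the points $\eta_c$ and $\psi_{c,m}(\tilde y_c)$ differ by an affine map that tends to the identity. Likewise, $\tilde v_i$ and $\alpha_i^n\tilde z_i$ differ by a translation of $E_i$ that tends to the identity. At $p$ we therefore have $\eta_c=\psi_{c,m}(\tilde y_c)$ in $\P^1$, and $\tilde v_i=\alpha_i^n\tilde z_i$ in $\overline E_i$. In particular $y_j^+=F_j^m(y_j)$ at $p$ for every $j$. The relations $y_{i,0}=f_i^r(z_i)$, $y_{i,l/l_i}=v_i$, $z_i=\pi_i(\tilde z_i)$ and $v_i=\pi_i(\tilde v_i)$ hold on all of $W'$. Hence $t=g^n$ and $v=f^n(z)$ at $p$. This proves the first assertion.

In the polynomial case, choose the $p_q$ with all coordinates finite. The curves $D_c^+$ are parametrized by non-constant polynomials, and the $\pi_i$ are Laurent polynomials. So the previous paragraph gives
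\[
1+|v_i|\asymp(1+|z_i|)^{d_i^n}
\]
along the sequence $(p_q)$, for every $i$. On the other hand, each $v_i$ satisfies a monic equation over $\mathcal O(G)[z]$. This gives $|v|\ll(1+|z|)^e$ along $(p_q)$, with $e$ independent of $n$. If $2^n>e$, the two estimates force $z(p_q)$ to be bounded. Thus $z(p)\in\C^N$.
\end{proof}

\subsection{Systems of GCD type}

\begin{proof}[Proof of Theorem~\ref{thm: gcd}]
Let $J$ be the set of $i$ with $\deg f_i=1$. Put $G=\Aut(C)^J$ and $g=(f_i)_{i\in J}$. Let $f$, $a$ and $c$ be the tuples formed by the $f_i$, $a_i$ and $c_i$ with $i\notin J$. Let $W$ be the image of the closed set
\[
\{(\gamma,x)\in G\times B:\gamma_i(a_i(x))=c_i(x)\text{ for all }i\in J\}
\]
under $(\gamma,x)\mapsto(\gamma,a(x),c(x))$. Since $a$ is finite, $W$ is closed and is finite over its first two factors. The set $S$ in the theorem consists of the $n$ for which $W$ contains a point $(g^n,x,f^n(x))$.

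Let $S\in\U$, and take a solution $(t,z,v)\in W(\bk)$ along $\U$. Then $v$ is algebraic over $k(t,z)$. By \eqref{eq: Weil} and Lemma~\ref{lem: group},
\[
\sum_i\hh(v_{i,n})\ll n^{O(1)}+\sum_i\hh(z_{i,n})\le n^{O(1)}+2^{-n}\sum_i\hh(v_{i,n})
\]
for almost all $n$. So $h(v_n)\le n^{O(1)}$. By Proposition~\ref{prop: spread}(b), including its last assertion when $C=\A^1$, all $n$ near $\U$ lie in $S$. Lemma~\ref{lem: ultra} finishes the proof.
\end{proof}

\section{The Dynamical Mordell--Lang Problem for Arbitrary Subvarieties}\label{sec: main}

\subsection{Products of curves}

We keep the notation of Section~\ref{subsec: spread}.

\begin{thm}\label{thm: correspondences}
If $d_1,\dots,d_N$ have distinct subset products, then $S(W)$ is a finite union of arithmetic progressions for every closed subset $W\subseteq G\times X\times X$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem: ultra}, it suffices to take a solution $(t,z,v)$ along $\U$, to replace $W$ by its locus, and to show that $n\in S(W)$ for $n$ near $\U$. Let $R$ be the set of $i$ for which $z_i$ is preperiodic, and let $I$ be its complement. Put $W_R=\loc(t,z_R,v_R)$.

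\smallskip
{\bf Step 1: a forest of growth rates.} Identify two real sequences $(a_n)$ and $(b_n)$ when $\lim_\U(a_n-b_n)/n=0$. The classes form an abelian group, totally ordered by comparison for almost all $n$. For a marked point $x$ that is not preperiodic, let $\sigma(x)$ be the class of $(\log\hh(x_n))_n$. If $\sigma(x)<0$, then $x$ is small. For $i\in I$ we have
\[
\sigma(v_i)-\sigma(z_i)=(n\log d_i)_n.
\]

Consider the graph whose vertices are the classes $0$, $\sigma(z_i)$ and $\sigma(v_i)$, for $i\in I$. For each $i\in I$ it has one edge, joining $\sigma(z_i)$ to $\sigma(v_i)$. A cycle of any length, including one or two, would give a relation $\sum\pm\log d_i=0$ over a non-empty set of distinct indices. This is excluded by hypothesis, so the graph is a forest.

Choose a root in each component, with $0$ as one of the roots. For $i\in I$, let $x_i\in\{z_i,v_i\}$ correspond to the end of the $i$-th edge that is farther from the root. The classes $\sigma(x_i)$ are then non-zero and pairwise distinct.

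\smallskip
{\bf Step 2: the $x_i$ are independent over $k(W_R)$.} Choose a maximal subfamily $b$ of $(z_R,v_R)$ that is independent over $k$. Its members have canonical height zero. We claim that $b$ and the $x_i$ with $\sigma(x_i)<0$ are together independent over $k$. Otherwise a minimal dependent subfamily contains some $x_i$, and we take the one with the largest $\sigma(x_i)$. Its height is positive. Each other member has height zero or has a smaller value of $\sigma$. This contradicts \eqref{eq: homogeneous}. By Lemma~\ref{lem: rational}, the family is also independent over $k(t)$.

Now adjoin the $x_i$ with $\sigma(x_i)>0$, in increasing order of $\sigma$. Suppose that one of them were algebraic over the field generated over $k$ by $t$, $b$ and the earlier $x_j$. By \eqref{eq: Weil} and Lemma~\ref{lem: group}, $\sigma(x_i)$ would be at most the maximum of $0$ and the earlier $\sigma(x_j)$. This is false. Since $k(W_R)$ is algebraic over $k(t,b)$, Step 2 follows.

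\smallskip
{\bf Step 3: solving the equations.} Write $I=I_0\sqcup I_1$, where $C_i=\P^1$ for $i\in I_0$ and $C_i$ is elliptic for $i\in I_1$. Regard $z_i,v_i,x_i$ as coordinate maps on $W$. For an integer $n$, consider the proper morphism
\[
\Theta_n=\bigl((t,z_R,v_R),\ (x_i)_{i\in I_0},\ (v_i-f_i^n(z_i))_{i\in I_1}\bigr):W\longrightarrow W_R\times\prod_{i\in I}C_i.
\]
For $i\in I_1$, the map $f_i$ multiplies invariant differentials by a number $\alpha_i$ with $|\alpha_i|^2=d_i$. In the exterior algebra of $\Omega^1_{k(W)/k(W_R)}$, expand
\[
\bigwedge_{i\in I_0}dx_i\wedge\bigwedge_{i\in I_1}(dv_i-\alpha_i^n\,dz_i)=\sum_{J\subseteq I_1}\Bigl(\prod_{i\in J}\alpha_i\Bigr)^n\omega_J,
\]
where the $\omega_J$ do not depend on $n$. One of them is $\pm\bigwedge_{i\in I}dx_i$, which is non-zero by Step 2. The numbers $\prod_{i\in J}\alpha_i$ have distinct absolute values. So the sum is non-zero for all large $n$. Then $\Theta_n$ is dominant, and hence surjective.

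By Proposition~\ref{prop: spread}(a), for $n$ near $\U$ there is a point $p\in W_R(\C)$ at which $t=g^n$ and $v_i=f_i^n(z_i)$ for all $i\in R$. Let $\Sigma$ be the projection of
\[
\Theta_n^{-1}\bigl(\{p\}\times(\P^1)^{I_0}\times\{0\}\bigr)
\]
to $(\P^1\times\P^1)^{I_0}$. It is closed, and it maps onto $(\P^1)^{I_0}$ under the coordinates $x_i$. Choose an irreducible closed subset $\Sigma'\subseteq\Sigma$ of dimension $|I_0|$ with the same property.

Let $A_i$ and $B_i$ be the classes of the fibres of $z_i$ and $v_i$. The divisor $v_i=f_i^n(z_i)$ has class $d_i^nA_i+B_i$. The intersection number
\[
\Sigma'\cdot\prod_{i\in I_0}(d_i^nA_i+B_i)
\]
expands into non-negative terms, and the term corresponding to the coordinates $x_i$ is positive. So these divisors have a common point on $\Sigma'$. Above it lies a point of $W$ with $t=g^n$ that satisfies all $N$ equations. Thus $n\in S(W)$.
\end{proof}

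\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $G$ be an algebraic group that acts on $Y$ and contains $g$. Put
\[
W=\{(\gamma,x,x'):(y,x)\in Z\text{ and }(\gamma y,x')\in V\text{ for some }y\in Y\}.
\]
This set is closed because $Y$ is projective, and $S(F;Z,V)=S(W)$. Apply Theorem~\ref{thm: correspondences}.
\end{proof}

\subsection{Abelian varieties}

Let $W$ be an irreducible closed subvariety of an abelian variety, and let $T$ be the smallest torsion coset containing it. For a torsion coset $H\subseteq T$, a component of $W\cap H$ is \emph{atypical} if its dimension exceeds $\dim W+\dim H-\dim T$. The Zilber--Pink conjecture states that there are only finitely many maximal atypical components. In particular, they all lie in one proper closed subset of $W$.

\begin{proof}[Proof of Theorem~\ref{thm: abelian}]
Write $F(x)=\alpha x+b$ with $\alpha\in\End(A)$. The homomorphisms
\[
\varphi_n:A^3\to A,\qquad(x,x',y)\mapsto\alpha^nx+(1+\alpha+\dots+\alpha^{n-1})y-x'
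\]
satisfy a monic linear recurrence over $\Z$. We have $n\in S(F;Z,V)$ if and only if $\ker\varphi_n$ meets $Z\times V\times\{b\}$.

Let $S(F;Z,V)\in\U$, and choose a point $w_n$ of this intersection for almost all $n$. Put $W=\loc(w)$, and let $T$ be as above. For almost all $n$, the point $w_n$ lies on no atypical component. The components of $T\cap\ker\varphi_n$ are torsion cosets of dimension $\dim T-\dim\varphi_n(T)$. So the fibre of $\varphi_n|_W$ has dimension at most $\dim W-\dim\varphi_n(T)$ at $w_n$. It follows that $\dim\varphi_n(W)=\dim\varphi_n(T)$ for almost all $n$.

Each of these two dimensions is the rank of a Jacobian matrix whose entries are linear recurrence sequences over a field of characteristic zero. By the Skolem--Mahler--Lech theorem, both are eventually periodic. Hence $\varphi_n(W)=\varphi_n(T)$ for $n$ near $\U$. By Lemma~\ref{lem: cosets}, this set contains $0$ for $n$ near $\U$. We conclude by Lemma~\ref{lem: ultra}.
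\end{proof}

\section{Counterexamples on Projective Threefolds}\label{sec: counter}

Suppose that a line bundle on an abelian surface is trivialized along two elliptic curves. In our examples, the two trivializations differ by a quadratic form on the finite intersection of the curves. This is the phenomenon behind the Ribet sections in Bertrand's counterexample to the relative Manin--Mumford conjecture \cite{Ber11}. The second example also uses a pair of multipliers of equal norm, as Ghioca, Tucker and Zhang \cite{GTZ11} did for the dynamical Manin--Mumford conjecture.

In this section $i=\sqrt{-1}$ and $\zeta=e^{2\pi i/3}$.

\begin{lem}\label{lem: norms}
Let $a\in\Q^*$. There is $\lambda\in\Z[i]$ with $\exp(2\pi ia|\lambda|^2)=\zeta$ if and only if $v_3(a)$ is odd and negative. If $a=p/(3^{2j+1}q)$, where $j\ge0$ and $p,q$ are integers prime to $3$, we can take $\lambda=3^jq\mu$ with $\mu\in\{1,1+i\}$.
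\end{lem}
\begin{proof}
The equation forces $v_3(a|\lambda|^2)=-1$, and $v_3(|\lambda|^2)$ is even because $3$ is inert in $\Z[i]$. Conversely, for the stated $\lambda$ we have $a|\lambda|^2=pq|\mu|^2/3$. One of $pq$ and $2pq$ is congruent to $1$ modulo $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: counter}]
(1) The Hermitian form $H(x,y)=2i(x_1\bar y_2-x_2\bar y_1)$ on $\C^2$ takes values in $2\Z[i]$ on the lattice $\Lambda=\Z[i]^2$. So
\[
\lambda\cdot(x,s)=\Bigl(x+\lambda,\ s\exp\bigl(\pi H(x,\lambda)+\tfrac\pi2H(\lambda,\lambda)\bigr)\Bigr)
\]
defines an action of $\Lambda$ on $\C^2\times\P^1$. The quotient is the projective completion of an Appell--Humbert line bundle on the abelian surface $\C^2/\Lambda$. It is a smooth projective threefold.

The shear $(x_1,x_2)\mapsto(x_1,x_1+x_2)$ preserves $H$ and $\Lambda$. Hence
\[
F(x_1,x_2,s)=(x_1,x_1+x_2,s)
\]
defines an automorphism of the threefold. It preserves the section $s=\infty$ and acts unipotently on the cohomology of the base. So it acts unipotently on cohomology and has zero entropy.

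Since $H$ vanishes on $\C\times\{0\}$, the sets $\{(x,0,1)\}$ and $\{(x,0,\zeta)\}$ descend to disjoint elliptic curves $Z$ and $V$. For $n\ge1$, the point $F^n(x,0,1)=(x,nx,1)$ lies on $V$ if and only if $\lambda=nx\in\Z[i]$ and $(x,\lambda,1)=(0,\lambda)\cdot(x,0,\zeta)$. The last condition reads
\[
1=\zeta\exp(2\pi ix\bar\lambda)=\zeta\exp(2\pi i|\lambda|^2/n).
\]
By Lemma~\ref{lem: norms} with $a=-1/n$, it can be satisfied exactly when $v_3(n)$ is odd.

\smallskip
(2) Let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $\Z[i]$, and put $\theta=(\sigma^2,\sigma^2\wp)$. This is an even holomorphic map $\C\to\C^2\setminus\{0\}$, and its image meets every line through the origin. The quasi-period map of $\Z[i]$ is $\lambda\mapsto\pi\bar\lambda$, so
\begin{equation}\label{eq: theta}
\theta(u+\lambda)=\exp(2\pi\bar\lambda u+\pi|\lambda|^2)\,\theta(u)\qquad(\lambda\in\Z[i]).
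\end{equation}

Let $\alpha=1+3i$, which has norm $10$. By \eqref{eq: theta}, the two coordinates of $\theta(\alpha u)/\sigma(u)^{20}$ are even elliptic functions. Their poles lie on the lattice and have order at most $20$, so they are polynomials of degree at most $10$ in $\wp$. Hence there is a homogeneous polynomial map $P:\C^2\to\C^2$ of degree $10$ with $\theta(\alpha u)=P(\theta(u))$. It vanishes only at the origin. In the same way, $\theta(\bar\alpha u)=Q(\theta(u))$.

Write the points of $\P^3$ as $[x:y]$ with $x,y\in\C^2$, and put
\[
F[x:y]=[P(x):Q(y)],\qquad Z=\{[x:x]\},\qquad V=\{[\zeta x:x]\}.
\]
Then $F$ is an endomorphism, and $Z,V$ are disjoint lines. The curve $F^n(Z)$ meets $V$ if and only if
\begin{equation}\label{eq: meet}
\theta(\alpha^nu)=\zeta\,\theta(\bar\alpha^nu)\qquad\text{for some }u\in\C.
\end{equation}

Let $n\ge1$ and write $\alpha^n=a_n+ib_n$. We have $a_n\equiv1\pmod3$. Since $\alpha/\bar\alpha=1+6i/\bar\alpha$, lifting the exponent gives $v_3(b_n)=1+v_3(n)$. The vectors $\theta(\alpha^nu)$ and $\theta(\bar\alpha^nu)$ are proportional exactly when $\alpha^nu=\pm\bar\alpha^nu+\lambda$ for some $\lambda\in\Z[i]$. We compute their ratio from \eqref{eq: theta}.

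With the minus sign, $u=\lambda/(2a_n)$, and the ratio is
\[
\exp\bigl(\pi|\lambda|^2(1-\bar\alpha^n/a_n)\bigr)=\exp\Bigl(2\pi i\,\frac{b_n}{2a_n}\,|\lambda|^2\Bigr).
\]
By Lemma~\ref{lem: norms}, this is never $\zeta$. With the plus sign, $u=\lambda/(2ib_n)$, and the ratio is
\[
\exp\bigl(\pi|\lambda|^2(1+\bar\alpha^n/(ib_n))\bigr)=\exp\Bigl(-2\pi i\,\frac{a_n}{2b_n}\,|\lambda|^2\Bigr).
\]
By the same lemma, this equals $\zeta$ for some $\lambda$ exactly when $v_3(n)$ is even.

\smallskip
(3) Put $g[x:y]=[\zeta y:x]$ and $c[x:y]=[\zeta x:2x-y]$. Then $g^2=\mathrm{id}$. The equation $g[x:y]=c[x:y]$ means that $(y,x)=\kappa(x,2x-y)$ for some $\kappa$. This forces $x\ne0$ and $\kappa(2-\kappa)=1$, so it holds exactly on $Z$. For odd $n$, the system in the theorem is therefore equivalent to
\[
F^n[x:x]=[\zeta x:x].
\]
By (2), a solution can exist only if $v_3(n)$ is even.

Conversely, let $v_3(n)=2j$ and write $2b_n=3^{2j+1}q$. The value of $\lambda$ in Lemma~\ref{lem: norms} gives the solution $u=\mu/(3^{j+1}i)$ of \eqref{eq: meet}. Since $3^{2j+1}$ divides $\bar\alpha^n-1$, we have $\bar\alpha^nu-u\in\Z[i]$. So $\theta(\bar\alpha^nu)$ is proportional to $\theta(u)$, and $x=\theta(u)$ is a solution.

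\smallskip
Finally, let $l\ge1$. By the Chinese remainder theorem, there are arbitrarily large odd integers $n\equiv n'\pmod l$ with $v_3(n)$ even and $v_3(n')$ odd. So none of the three sets is eventually periodic.
\end{proof}

\end{document}
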